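\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[hmargin={2.5cm,2.5cm},vmargin={2cm,2cm},includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf i}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rZ}{\mathcal Z^\eps}
\newcommand{\bZ}{\overline{\mathcal Z}{}^\eps}
\newcommand{\rM}{\mathcal M^\eps}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\renewcommand{\leq}{\leqslant}
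\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Weakly asymmetric facilitated exclusion: a short proof]{A short proof of the weakly asymmetric limit of the facilitated exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the facilitated exclusion process, a particle on $\Z$ may step to a vacant site only when another particle sits right behind it. Barraquand, Blondel and Simon proved that, for step initial data and weak asymmetry, the Hopf-Cole transform of the positions of the leading particles converges to the multiplicative stochastic heat equation on a half-line, with Dirichlet boundary condition and initial condition $-2\delta_0'$. We give a short and self-contained proof of this theorem. The Bethe ansatz moment formulas are replaced by one Gronwall argument in a weighted norm, and the ``key estimate'' of Bertini and Giacomin is replaced by It\^o's formula for the square of the Hopf-Cole transform.
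\end{abstract}

\maketitle

\section{Introduction}

\subsection{Facilitated exclusion process}
The facilitated exclusion process goes back to \cite{RPV}, where it serves as a model of an absorbing phase transition. When its asymmetric version (FASEP) starts from a step, the density profile has a jump at the first particle \cite{GKR}. The gaps between particles then evolve as an asymmetric simple exclusion process (ASEP) on a half-line, fed by a reservoir which never takes particles back \cite{BBCS,BBS}. We are interested in the fluctuations near this front when the asymmetry is weak.

\subsection{KPZ equation and Hopf-Cole transform}
G\"artner \cite{Gar} observed that an exponential of the ASEP height function solves a discrete heat equation with a martingale noise. Bertini and Giacomin \cite{BG} deduced that under weak asymmetry it converges to the stochastic heat equation (SHE)
\begin{equation}\label{eq:she}
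\partial_t\cZ=\tfrac12\partial_{xx}\cZ+\cZ\xi,
\end{equation}
where $\xi$ is a space-time white noise. The logarithm of $\cZ$ is the Hopf-Cole solution of the Kardar-Parisi-Zhang (KPZ) equation. Dirac initial data were treated in \cite{ACQ}, and the half-line with Robin boundary condition in \cite{CS,Par}.

\subsection{Main result}
For the FASEP, the limit is \eqref{eq:she} on $\R_+$ with $\cZ_t(0)=0$ and $\cZ_0=-2\delta_0'$. This is the main theorem of Barraquand, Blondel and Simon \cite{BBS}, restated below as Theorem~\ref{thm:main}. We give a new proof of it, with the same scaling and the same topology. Apart from textbook stochastic calculus and weak convergence, everything that we need is proved here, including uniqueness for the limiting equation.

\subsection{Comparison with previous literature}
The only earlier proof that we know is that of \cite{BBS}. It first establishes a convergence theorem for near-equilibrium initial data, which we neither use nor reprove, and then restarts the process at a small positive time. It has two difficult parts.

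The first is the singular initial condition. The supremum of the second moment is of order $t^{-2}$, which is not integrable at $0$, so the usual iteration of Duhamel's formula fails. In \cite{BBS} this is overcome with the exact formulas of \cite{BC} for all moments, and with an explicit evaluation of the limiting second moment. We instead weight the moments by the square of the positive harmonic function of the discrete Laplacian. The weighted norm is of order $t^{-1/2}$ and satisfies a closed inequality. The same bound identifies the initial condition. In the continuum, rough initial data integrable against a positive Dirichlet eigenfunction were studied by Candil, Chen and Lee \cite{CCL}.

The second is the identification of the noise, that is, showing that a term $\nabla^+Z\nabla^-Z$ in the quadratic variation averages out. In \cite{BBS}, as in \cite{CST,CS,Par}, this rests on the key estimate of \cite{BG}, an iteration based on a cancellation between gradients of heat kernels. Corwin, Ghosal, Shen and Tsai \cite{CGST} gave another approach, through duality and estimates on a two-particle semigroup. We only apply the generator to $Z^2$ (Lemma~\ref{lem:energy}). Energy identities are of course classical, but we have not seen one used for this purpose.

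The remaining ingredients are adapted from known ones. The scheme of Duhamel's formula, moments, tightness and martingales is that of \cite{BG}. The Fourier formulas for the heat kernel and for the mean appear in \cite{BBS}, where they are derived from the method of images of \cite{CS}. The construction of the white noise is as in \cite{KS}. Our uniqueness proof iterates the squared heat kernel as in \cite{CD}, through a bridge estimate in the spirit of \cite{Hua}. The limiting case of that estimate with one endpoint at the origin is in \cite{BBS}.

\subsection{Outline of the paper}
Section~\ref{s:model} defines the model and Section~\ref{s:result} states the theorem. Section~\ref{s:unique} proves uniqueness for the SHE. Section~\ref{s:tools} contains three lemmas on the discrete equation, and Section~\ref{s:proof} proves the convergence.

\section{Microscopic models and mapping}\label{s:model}

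We write $\N=\{0,1,\dots\}$ and $\R_+=[0,\infty)$. For $\eps\in(0,1]$, set
\[
p=\tfrac12e^{\eps},\qquad q=\tfrac12e^{-\eps},\qquad \mu=e^{-\eps},\qquad \nu=\cosh\eps-1 .
\]
In the FASEP, a particle at $k$ jumps to $k+1$ at rate $p$ if $k+1$ is empty and $k-1$ is occupied. It jumps to $k-1$ at rate $q$ if $k-1$ is empty and $k+1$ is occupied. Let $X_1(t)>X_2(t)>\cdots$ be the particle positions, started from the step $X_i(0)=-i$.

The gaps $\sigma_t(i)=X_i(t)-X_{i+1}(t)-1$, $i\geq1$, stay in $\{0,1\}$. A jump of particle $i+1$ exchanges $\sigma(i)$ and $\sigma(i+1)$, while the first particle can only jump to the right, changing $\sigma(1)$ from $0$ to $1$. Thus $\sigma$ is the ASEP on $\{1,2,\dots\}$ with right rate $p$, left rate $q$, injection at rate $p$, no ejection, and empty initial condition. Its height function is
\begin{equation}\label{eq:height}
h_t(k)=-k-2\sum_{i>k}\sigma_t(i)=-2X_{k+1}(t)-3k-2,\qquad k\in\N .
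\end{equation}
We put $h_t(-1)=h_t(0)-1$, so that all increments of $h_t$ are $\pm1$. The dynamics then reads as follows. Each $k\in\N$ carries two Poisson clocks, of rates $p$ and $q$, all independent. When the first rings, $h(k)$ decreases by $2$ if $k$ is a local maximum. When the second rings, $h(k)$ increases by $2$ if $k$ is a local minimum.

\section{Main result and strategy of the proof}\label{s:result}

\subsection{Hopf-Cole transform}
From now on we use macroscopic variables. On the lattice $\Lambda=\eps^2\N$, define
\[
\rZ_t(x)=\eps^{-2}\exp\big(\eps h_{\eps^{-4}t}(\eps^{-2}x)+\nu\eps^{-4}t\big),
\]
and extend it to $x\in\R_+$ by linear interpolation. Let $(\mathcal F^\eps_t)$ be its filtration. By \eqref{eq:height},
\begin{equation}\label{eq:apriori}
\rZ_0(\eps^2k)=\eps^{-2}\mu^k,\qquad 0<\rZ_t\leq e^{\nu\eps^{-4}t}\rZ_0 .
\end{equation}
For fixed $\eps$, this deterministic bound ensures that the sums below converge and that the local martingales are true martingales. For functions on $\Lambda$ we write
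\[
(f,g)_\eps=\eps^2\sum_{x\in\Lambda}f(x)g(x),\qquad |f|_\eps^2=(f,f)_\eps,\qquad
\Delta_\eps f(x)=\frac{f(x+\eps^2)+f(x-\eps^2)-2f(x)}{\eps^4},
\]
with the convention $f(-\eps^2)=\mu f(0)$. The operator $\Delta_\eps$ is symmetric. We denote by $(f,g)$ the scalar product of $L^2(\R_+)$ and by $\|\cdot\|_n$ the $L^n$ norm of a random variable. Constants $C$ never depend on $\eps$.

\begin{lemma}[\cite{Gar}]\label{lem:gartner}
The processes $\rM_t(x)=\rZ_t(x)-\rZ_0(x)-\frac12\int_0^t\Delta_\eps\rZ_s(x)\,ds$, $x\in\Lambda$, are martingales without common jumps. Their predictable brackets are
\[
\langle\rM(x)\rangle_t=\eps^{-2}\int_0^t\Gamma_s(x)\,ds,\qquad\text{with}\quad 0\leq\Gamma_s(x)\leq C\rZ_s(x)^2 .
\]
\end{lemma}

\begin{proof}
The drift of $\rZ(x)$, divided by $\eps^{-4}\rZ(x)$, equals $\nu+p(e^{-2\eps}-1)=e^{-\eps}-1$ at a local maximum, $\nu+q(e^{2\eps}-1)=e^{\eps}-1$ at a local minimum, and $\nu=\cosh\eps-1$ elsewhere. In each case this is $\frac12\eps^4\Delta_\eps\rZ(x)/\rZ(x)$. The site $x=0$ is included, since our two boundary conventions agree. Finally, $\rZ(x)$ jumps at rate at most $p\eps^{-4}$, by at most $(e^{2\eps}-1)\rZ(x)$.
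\end{proof}

\subsection{Main theorem}
Let $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. The Dirichlet heat kernel on $\R_+$, and the solution of the heat equation started from $-2\delta_0'$, are
\[
P_t(x,y)=g_t(x-y)-g_t(x+y),\qquad u_t(x)=2\partial_yP_t(x,y)\big|_{y=0}=-4g_t'(x).
\]

\begin{definition}\label{d:she}
Let $\xi$ be a white noise on $\R_+\times\R_+$ with respect to some filtration. A predictable field $\cZ$ solves the SHE on $(0,T]$, with Dirichlet boundary condition and initial condition $-2\delta_0'$, if for all $t\in(0,T]$ and $x\in\R_+$, almost surely,
\begin{equation}\label{eq:mild}
\cZ_t(x)=u_t(x)+\int_0^t\!\!\int_{\R_+}P_{t-s}(x,y)\cZ_s(y)\,\xi(ds\,dy).
\end{equation}
The integral is an It\^o-Walsh integral \cite{Wal}, with square-integrable integrand.
\end{definition}

We equip $C(\R_+)$ with the topology of uniform convergence on compact sets.

\begin{theorem}\label{thm:main}
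Fix $T>0$. The equation of Definition~\ref{d:she} has a solution $\cZ$, unique up to modification. It is continuous on $(0,T]\times\R_+$, adapted to the filtration of $\xi$, and satisfies $\sup_{t\leq T,\,x}t^2\,\E[\cZ_t(x)^2]<\infty$. As $\eps\to0$, the process $\rZ$ converges in law to $\cZ$ in the Skorokhod space $D((0,T],C(\R_+))$.
\end{theorem}

\subsection{Strategy of the proof}
The Dirichlet kernel $P_t(x,y)$ vanishes linearly at $y=0$. The noise at a small time $s$ therefore affects $\cZ_t(x)$ only through $\int y^2\,\E[\cZ_s(y)^2]\,dy$, which is of order $s^{-1/2}$ and hence integrable. Proposition~\ref{p:moments} is the discrete version of this observation, and it gives tightness.

To identify the noise, we must replace $\Gamma$ by $(\rZ)^2$. In the equation for $(\rZ)^2$, the noise injects energy at rate $\eps^{-2}\Gamma$. The Laplacian dissipates it at rate $|\nabla\rZ|^2$, which equals $\eps^{-2}(\rZ)^2$ to leading order \emph{in every configuration}, because the height function has slopes $\pm1$. As the energy stays of order one, the two rates must balance.

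\section{Uniqueness of the macroscopic solution}\label{s:unique}

\begin{lemma}\label{lem:bridge}
There is a constant $C$ such that, for all $a,b,x,y>0$,
\[
\int_{\R_+}P_a(x,z)^2P_b(z,y)^2\,dz\leq C\,(a^{-1/2}+b^{-1/2})\,P_{a+b}(x,y)^2 .
\]
\end{lemma}

\begin{proof}
Let $\tau=ab/(a+b)$ and $c=(bx+ay)/(a+b)$. Since $P_t(x,y)=g_t(x-y)(1-e^{-2xy/t})$,
\[
\frac{P_a(x,z)P_b(z,y)}{P_{a+b}(x,y)}=g_\tau(z-c)\,R,\qquad
R=\frac{(1-e^{-2xz/a})(1-e^{-2yz/b})}{1-e^{-2xy/(a+b)}} .
\]
We use $\frac12\min(1,r)\leq1-e^{-r}\leq\min(1,r)$. If $2xy\geq a+b$, then $R\leq2$. Otherwise
\[
R\leq\frac{a+b}{xy}\min\Big(\frac{4xyz^2}{ab},\frac{2xz}{a},\frac{2yz}{b}\Big)\leq4\min\Big(\frac{z^2}{\tau},\frac zc\Big).
\]
Either $z\leq2c$ or $z\leq2(z-c)$, so in all cases $R\leq8+16(z-c)^2/\tau$. Hence $\int g_\tau(z-c)^2R^2\,dz\leq C\tau^{-1/2}$, and $\tau^{-1/2}\leq a^{-1/2}+b^{-1/2}$.
\end{proof}

Denote the stochastic integral in \eqref{eq:mild} by $\cI\cZ(t,x)$.

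\begin{proposition}\label{p:unique}
Any solution of \eqref{eq:mild} equals $\sum_{j\geq0}\cI^ju$, the series converging in $L^2$ at each point. In particular it is a function of $\xi$, adapted to the filtration of $\xi$, and its law is uniquely determined.
\end{proposition}

\begin{proof}
Let $m=\E[\cZ^2]$ and $\cK f(t,x)=\int_0^t\int_{\R_+}P_{t-s}(x,y)^2f(s,y)\,dy\,ds$. By It\^o's isometry, $m=u^2+\cK m<\infty$. Thus $\cK^ju^2\leq\cK^jm\leq m$ for all $j$, and we may iterate \eqref{eq:mild}. The remainder $\cZ-\sum_{j<n}\cI^ju=\cI^n\cZ$ has second moment $\cK^nm$. By Lemma~\ref{lem:bridge} and induction, the kernel of $\cK^n$ is at most $c_n(t-s)^{(n-1)/2}P_{t-s}(x,y)^2$, where $c_1=1$ and
\[
\frac{c_{n+1}}{c_n}=C\int_0^1r^{(n-1)/2}\big(r^{-1/2}+(1-r)^{-1/2}\big)\,dr\xrightarrow[n\to\infty]{}0 .
\]
Therefore $\cK^nm(t,x)\leq c_nt^{(n-1)/2}\,\cK m(t,x)\to0$.
\end{proof}

\section{Intermediate technical results}\label{s:tools}

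\subsection{The discrete heat kernel}
Define $P^\eps_t$ by $e^{t\Delta_\eps/2}f(x)=(P^\eps_t(x,\cdot),f)_\eps$. It is symmetric, and nonnegative because the off-diagonal entries of $\Delta_\eps$ are. Set
\[
u^\eps_t(x)=(P^\eps_t(x,\cdot),\rZ_0)_\eps,\qquad H(x)=x+\frac{\eps^2}{1-\mu}.
\]
The affine function $H$ satisfies $H(-\eps^2)=\mu H(0)$, so $\Delta_\eps H=0$. As $\Delta_\eps$ is a bounded operator on functions of linear growth, we get the first of the two identities
\begin{equation}\label{eq:H}
(H,P^\eps_t(\cdot,y))_\eps=H(y),\qquad (H,\rZ_0)_\eps=\frac{\eps^2(1+\mu)}{(1-\mu)^2}\leq C .
\end{equation}
The second follows from \eqref{eq:apriori} by summing geometric series.

\begin{lemma}\label{lem:kernel}
There is a constant $C$ such that, for all $0<t\leq t'$ and $x,x',y\in\Lambda$,
\begin{gather}
P^\eps_t(x,y)\leq\frac{C}{\sqrt t},\qquad P^\eps_t(x,y)\leq\frac{CH(y)}{t},\qquad H(x)P^\eps_t(x,y)\leq\frac{CH(y)}{\sqrt t},\label{eq:sup}\\
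|P^\eps_t(x,\cdot)-P^\eps_{t'}(x',\cdot)|_\eps^2\leq Cd^{1/2}t^{-3/4},\qquad\text{where } d=|x-x'|+\sqrt{t'-t}.\label{eq:incr}
\end{gather}
Moreover, if $x_\eps,y_\eps\in\Lambda$ tend to $x,y\in\R_+$, then $P^\eps_t(x_\eps,y_\eps)\to P_t(x,y)$ and $u^\eps_t(x_\eps)\to u_t(x)$.
\end{lemma}

\begin{proof}
All integrals in $\theta$ are over $|\theta|\leq\pi\eps^{-2}$. Put $w=e^{\I\eps^2\theta}$ and $\omega=\eps^{-4}(1-\cos\eps^2\theta)$, so that $\theta^2/5\leq\omega\leq\theta^2/2$ and $|\omega'|\leq|\theta|$. We claim that
\begin{equation}\label{eq:fourier}
P^\eps_t(x,y)=\frac1{2\pi}\int e^{-t\omega+\I\theta x}\chi_y(\theta)\,d\theta,\qquad
\chi_y(\theta)=e^{-\I\theta y}+e^{\I\theta y}\,w\,\frac{\mu-w}{1-\mu w}.
\end{equation}
Indeed, the integral is a bounded solution of the discrete heat equation in $x\in\eps^2\Z$. It satisfies the boundary condition because
\[
(w^{-1}-\mu)\chi_y=(w^{-1}-\mu)e^{-\I\theta y}-(w-\mu)e^{\I\theta y}
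\]
is odd in $\theta$. At $t=0$ and for $x\in\Lambda$ it equals $\eps^{-2}\mathbf 1_{x=y}$, since the second term of $e^{\I\theta x}\chi_y$ is a power series in $w$ without constant term. This proves the claim.

On the unit circle, $w\mapsto(\mu-w)/(1-\mu w)$ has modulus one, equals $-1$ at $w=1$, and has derivative at most $(1+\mu)/(1-\mu)$ in modulus. Therefore $\chi_y(0)=0$ and
\[
|\chi_y|\leq2,\qquad|\chi_y'|\leq2H(y),\qquad|\chi_y|\leq2H(y)|\theta|,\qquad|\chi_x-\chi_{x'}|\leq2|x-x'||\theta| .
\]
The first two bounds in \eqref{eq:sup} follow at once. An integration by parts, with no boundary term by periodicity, gives
\[
xP^\eps_t(x,y)\leq\frac1{2\pi}\int\big|\partial_\theta(e^{-t\omega}\chi_y)\big|\,d\theta\leq\frac{H(y)}\pi\int(1+t\theta^2)e^{-t\theta^2/5}\,d\theta\leq\frac{CH(y)}{\sqrt t}.
\]
Since $H(x)\leq x+H(y)$, the third bound follows. By the symmetry of $P^\eps$ and Parseval's identity, the left-hand side of \eqref{eq:incr} is at most
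\[
\frac1{2\pi}\int\big|e^{-t\omega}\chi_x-e^{-t'\omega}\chi_{x'}\big|^2d\theta\leq\frac1{2\pi}\int e^{-2t\omega}\min(4,2d|\theta|)^2\,d\theta\leq C\int e^{-2t\theta^2/5}\sqrt{d|\theta|}\,d\theta ,
\]
where we used $1-e^{-r}\leq\sqrt r$. This gives \eqref{eq:incr}.

For fixed $\theta$ we have $1-w\sim-\I\eps^2\theta$, whereas $1-\mu\sim\eps$. Hence $\chi_{y_\eps}(\theta)\to e^{-\I\theta y}-e^{\I\theta y}$ and
\[
\eps^2\sum_{y\in\Lambda}\chi_y(\theta)\rZ_0(y)=\frac{(1-\mu^2)(1-w^2)}{(1-\mu/w)(1-\mu w)^2}\longrightarrow-4\I\theta .
\]
This sum is bounded by $C|\theta|$, by \eqref{eq:H}. Both limits now follow from \eqref{eq:fourier} by dominated convergence.
\end{proof}

The semigroup property, \eqref{eq:H} and \eqref{eq:sup} imply
\begin{equation}\label{eq:L2}
|P^\eps_t(x,\cdot)|_\eps^2=P^\eps_{2t}(x,x)\leq\frac C{\sqrt t},\qquad
|HP^\eps_t(\cdot,y)|_\eps^2\leq\frac{CH(y)}{\sqrt t}(H,P^\eps_t(\cdot,y))_\eps=\frac{CH(y)^2}{\sqrt t}.
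\end{equation}
Summing against $\rZ_0$, with the triangle inequality and \eqref{eq:H}, we obtain
\begin{equation}\label{eq:mean}
u^\eps_t(x)\leq Ct^{-1},\qquad|Hu^\eps_t|_\eps^2\leq Ct^{-1/2}.
\end{equation}

\subsection{A martingale inequality}
For $z=(t,x)\in(0,\infty)\times\Lambda$, set $F^z_s(y)=P^\eps_{t-s}(x,y)\mathbf 1_{s\leq t}$. Let $Y^z_s=(F^z_s,\rZ_s)_\eps$ for $s\leq t$, and $Y^z_s=\rZ_t(x)$ for $s\geq t$. By Lemma~\ref{lem:gartner}, $Y^z$ is a positive bounded martingale and
\begin{equation}\label{eq:duhamel}
Y^z_r=u^\eps_t(x)+\int_0^r(F^z_s,d\rM_s)_\eps .
\end{equation}
For $r\geq t$ this is Duhamel's formula. Fix $n\geq2$ and write $m(z)=m_t(x)=\|\rZ_t(x)\|_n^2$.

\begin{lemma}\label{lem:bdg}
Let $c\in\{0,1\}$, $Y=Y^z-cY^{z'}$ and $F=F^z-cF^{z'}$. There is $C=C(n)$ such that, for all $r\geq0$,
\[
\|Y_\infty-Y_r\|_n^2\leq C\int_r^\infty(F_s^2,m_s)_\eps\,ds+C\eps^2\big(m(z)+c\,m(z')\big).
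\]
\end{lemma}

\begin{proof}
We use Burkholder's inequality \cite{Bur} in the following form. If $N$ is a bounded martingale with $N_0=0$, with continuous bracket $\langle N\rangle$, and with largest jump $J$ in absolute value, then\footnote{To derive it from the Burkholder-Davis-Gundy inequality, note that the martingale $[N]-\langle N\rangle$ has quadratic variation at most $J^2[N]$. Hence $\|[N]_\infty\|_{n/2}\leq\|\langle N\rangle_\infty\|_{n/2}+C\|J\|_n\|[N]_\infty\|_{n/2}^{1/2}$. Solve this quadratic inequality and use $\|N_\infty\|_n^2\leq C\|[N]_\infty\|_{n/2}$.}
\[
\|N_\infty\|_n^2\leq C\|\langle N\rangle_\infty\|_{n/2}+C\|J\|_n^2 .
\]
Take $N=Y_{r+\cdot}-Y_r$. Its bracket is $\int_r^\infty(F_s^2,\Gamma_s)_\eps\,ds$, and Minkowski's inequality gives the first term. A jump changes $\rZ(y)$ by at most $C\eps\rZ(y)$. Since $F^z\geq0$, it changes $Y^z$ by at most $C\eps\sup_sY^z_s$. By Doob's inequality, $\|\sup_sY^z_s\|_n^2\leq4m(z)$, which gives the second term.
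\end{proof}

\subsection{The energy identity}

\begin{lemma}\label{lem:energy}
Let $\psi\in C_c^\infty((0,\infty))$ and $0<a<b$. There is $C=C(\psi,a,b)$ such that, for $\eps$ small enough,
\[
\bigg\|\E\bigg[\int_a^b\big(\psi,\Gamma_s-(\rZ_s)^2\big)_\eps\,ds\,\bigg|\,\mathcal F^\eps_a\bigg]\bigg\|_1\leq C\eps\sup_{s\in[a,b],\,x\in\Lambda}\E\big[\rZ_s(x)^2\big].
\]
\end{lemma}

\begin{proof}
By It\^o's formula and Lemma~\ref{lem:gartner}, the drift of $(\rZ)^2$ is $\rZ\Delta_\eps\rZ+\eps^{-2}\Gamma$. For $x\in\Lambda\setminus\{0\}$,
\[
\rZ\Delta_\eps\rZ(x)=\tfrac12\Delta_\eps\big[(\rZ)^2\big](x)-\frac1{2\eps^4}\sum_\pm\big(\rZ(x\pm\eps^2)-\rZ(x)\big)^2 .
\]
Each ratio $\rZ(x\pm\eps^2)/\rZ(x)$ is either $e^\eps$ or $e^{-\eps}$. The subtracted term therefore equals $\eps^{-2}(1+\kappa_s(x))\rZ_s(x)^2$, where $|\kappa_s(x)|\leq C\eps$ deterministically. Multiply by $\eps^2$, test against $\psi$ and sum by parts. Up to a martingale increment over $[a,b]$, we find
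\begin{multline*}
\int_a^b\big(\psi,\Gamma_s-(\rZ_s)^2\big)_\eps\,ds=\eps^2\big(\psi,(\rZ_b)^2-(\rZ_a)^2\big)_\eps\\
-\frac{\eps^2}2\int_a^b\big(\Delta_\eps\psi,(\rZ_s)^2\big)_\eps\,ds+\int_a^b\big(\psi\kappa_s,(\rZ_s)^2\big)_\eps\,ds .
\end{multline*}
The martingale increment has zero conditional expectation. The functions $\psi$ and $\Delta_\eps\psi$ are uniformly bounded and supported in a fixed compact set, so each of the three terms satisfies the stated bound in $L^1$.
\end{proof}

\begin{remark}
This computation involves neither the boundary nor the initial condition. It applies equally to ASEP on $\Z$, and to open ASEP away from the reservoirs.
\end{remark}

\section{Delta prime initial condition: proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{Moment estimate}

\begin{proposition}\label{p:moments}
Let $n\geq2$ and $T>0$. There is $C=C(n,T)$ such that, for $\eps$ small enough and all $t\in(0,T]$,
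\begin{equation}\label{eq:moments}
\sup_{x\in\Lambda}m_t(x)\leq Ct^{-2},\qquad(H^2,m_t)_\eps\leq Ct^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:bdg} with $c=r=0$. For small $\eps$, the term $C\eps^2m_t(x)$ can be absorbed in the left-hand side, and we get
\begin{equation}\label{eq:basic}
m_t(x)\leq Cu^\eps_t(x)^2+C\int_0^t\big(P^\eps_{t-s}(x,\cdot)^2,m_s\big)_\eps\,ds .
\end{equation}
Let $A(t)=t^2\sup_xm_t(x)$ and $B(t)=t^{1/2}(H^2,m_t)_\eps$. Summing \eqref{eq:basic} against $H^2$, and using \eqref{eq:L2} and \eqref{eq:mean}, gives
\[
B(t)\leq C+C\int_0^t\frac{\sqrt t}{\sqrt{s(t-s)}}\,B(s)\,ds .
\]
To bound $A$, we use $P^\eps_{t-s}(x,y)\leq CH(y)/t$ when $s\leq t/2$, and the first bound of \eqref{eq:L2} when $s>t/2$. This gives
\[
A(t)\leq C+C\int_0^{t/2}\frac{B(s)}{\sqrt s}\,ds+C\int_{t/2}^t\frac{A(s)}{\sqrt{t-s}}\,ds .
\]
Since $\sqrt t\leq\sqrt s+\sqrt{t-s}$, the function $\Phi=A+B$ satisfies
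\[
\Phi(t)\leq C+C\int_0^t\big(s^{-1/2}+(t-s)^{-1/2}\big)\Phi(s)\,ds .
\]
By H\"older's inequality, $\Phi(t)^3\leq C+C\int_0^t\Phi(s)^3\,ds$ on $(0,T]$. For fixed $\eps$, $\Phi$ is bounded on $(0,T]$ by \eqref{eq:apriori}, so Gronwall's lemma yields $\Phi\leq C$.
\end{proof}

\subsection{Tightness}
Let $\bZ$ be the continuous field which agrees with $\rZ$ on the grid $\eps^4\N\times\Lambda$ and is bilinear on each cell.

\begin{proposition}\label{p:tight}
As $\eps\to0$, the fields $\bZ$ are tight in $C((0,\infty)\times\R_+)$, and $\rZ-\bZ\to0$ in probability, uniformly on compact subsets of $(0,\infty)\times\R_+$.
\end{proposition}

\begin{proof}
Fix $0<2\delta<T$. In this proof, constants may depend on $\delta$, $T$ and $n$. Let $z=(t,x)$ and $z'=(t',x')$ be distinct grid points with $2\delta\leq t\leq t'\leq T$. Then $d=|x-x'|+\sqrt{t'-t}\geq\eps^2$. Let $Y=Y^z-Y^{z'}$ and $F=F^z-F^{z'}$, so that $Y_\infty=\rZ_t(x)-\rZ_{t'}(x')$.

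By \eqref{eq:moments}, we have $m_s\leq C$ for $s\in[\delta,T]$, and $(1,m_\delta)_\eps\leq2\sup m_\delta+(H^2,m_\delta)_\eps\leq C$. The Minkowski and Cauchy-Schwarz inequalities, together with \eqref{eq:incr}, give
\[
\|Y_\delta\|_n^2\leq|F_\delta|_\eps^2\,(1,m_\delta)_\eps\leq Cd^{1/2}.
\]
By Lemma~\ref{lem:bdg}, \eqref{eq:incr} and \eqref{eq:L2},
\[
\|Y_\infty-Y_\delta\|_n^2\leq C\int_\delta^t\frac{d^{1/2}\,ds}{(t-s)^{3/4}}+C\int_t^{t'}\frac{ds}{\sqrt{t'-s}}+C\eps^2\leq Cd^{1/2}.
\]
Hence $\|\bZ_t(x)-\bZ_{t'}(x')\|_n\leq C(|x-x'|^{1/4}+|t-t'|^{1/8})$ at grid points. Linear interpolation preserves H\"older bounds up to a constant, so this holds on every compact subset of $(0,\infty)\times\R_+$. With $n=18$, the $n$-th moment of an increment is at most $C|z-z'|^{9/4}$. Since $9/4>2$ and the one-point moments are bounded, the Kolmogorov-Chentsov criterion \cite[Chapter 16]{Kal} gives tightness.

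A compact set meets $O(\eps^{-6})$ cells. The number of clock rings at a given site during a given time step is Poisson with mean $p+q\leq2$. With probability at least $1-C\eps^{-6}e^{-\eps^{-1/2}}$, all the numbers attached to these cells are at most $\eps^{-1/2}$. On this event, $|\log(\rZ/\bZ)|\leq2\sqrt\eps+\nu$ on the compact set. As $\bZ$ is tight, the second claim follows.
\end{proof}

\subsection{Identification of limit points}
Let $\cZ\geq0$ be a limit in law of $\bZ$ along some sequence $\eps\to0$. By Skorokhod's representation theorem and Proposition~\ref{p:tight}, we may assume that $\rZ\to\cZ$ in probability, uniformly on compact subsets of $(0,\infty)\times\R_+$. By Proposition~\ref{p:moments} with $n=4$, we also have $\|\rZ_t(x)-\cZ_t(x)\|_2\to0$ uniformly on such sets. Fatou's lemma gives, for $t\leq T$,
\begin{equation}\label{eq:limitmoments}
\E[\cZ_t(x)^2]\leq Ct^{-2},\qquad\int_{\R_+}y^2\,\E[\cZ_t(y)^2]\,dy\leq Ct^{-1/2}.
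\end{equation}

\begin{proposition}\label{p:limit}
On an extension of the probability space, there is a white noise $\xi$ for which $\cZ$ solves \eqref{eq:mild}.
\end{proposition}

\begin{proof}
\emph{Step 1: the noise.} Let $\phi\in C_c^\infty((0,\infty))$ and $0<a<b$. By summation by parts, $M^\eps_{a,b}(\phi):=(\phi,\rM_b-\rM_a)_\eps$ converges in $L^2$ to
\[
M_{a,b}(\phi):=(\phi,\cZ_b-\cZ_a)-\frac12\int_a^b(\phi'',\cZ_s)\,ds .
\]
Let $G$ be a bounded continuous function of finitely many values $\cZ_s(y)$ with $0<s\leq a$, and let $G^\eps$ be the same function of $\rZ$. Then $\E[G^\eps M^\eps_{a,b}(\phi)]=0$. By Lemma~\ref{lem:energy} and \eqref{eq:moments},
\[
\E\big[G^\eps M^\eps_{a,b}(\phi)^2\big]=\E\bigg[G^\eps\int_a^b(\phi^2,\Gamma_s)_\eps\,ds\bigg]=\E\bigg[G^\eps\int_a^b\big(\phi^2,(\rZ_s)^2\big)_\eps\,ds\bigg]+O(\eps).
\]
Letting $\eps\to0$, we see that $(M_{a,t}(\phi))_{t\geq a}$ is a continuous martingale in the filtration of $\cZ$, with bracket $\int_a^t(\phi^2,\cZ_s^2)\,ds$. By \eqref{eq:limitmoments}, this bracket stays bounded in $L^1$ as $a\to0$. So $M_{a,t}(\phi)$ converges in $L^2$ to a continuous martingale $M_t(\phi)$, with $M_0(\phi)=0$ and bracket $\int_0^t(\phi^2,\cZ_s^2)\,ds$.

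These martingales are linear in $\phi$. They extend by isometry to an orthogonal martingale measure $M$ on $(0,\infty)$ with covariance measure $\cZ_s(y)^2\,ds\,dy$, see \cite[Chapter 2]{Wal}. Take an independent white noise $\xi'$ and set
\[
\xi(ds\,dy)=\mathbf 1_{\cZ_s(y)>0}\,\cZ_s(y)^{-1}M(ds\,dy)+\mathbf 1_{\cZ_s(y)=0}\,\xi'(ds\,dy).
\]
This continuous martingale measure has covariance measure $ds\,dy$, so it is a white noise by L\'evy's characterization. Moreover $M=\cZ\xi$.

\medskip
\emph{Step 2: Duhamel's formula.} Fix $t>0$ and $x\in\R_+$, and take $x_\eps\in\Lambda$ with $x_\eps\to x$. Let $0<\delta<t/2$, and let
\[
f_s(y)=\sum_i\mathbf 1_{(a_i,b_i]}(s)\phi_i(y)
\]
be a finite sum with $\delta\leq a_i<b_i\leq t$ and $\phi_i\in C_c^\infty((0,\infty))$. In this step, constants may depend on $t$, but not on $\delta$ or $f$. By \eqref{eq:duhamel},
\begin{equation}\label{eq:approx}
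\rZ_t(x_\eps)-u^\eps_t(x_\eps)-\sum_iM^\eps_{a_i,b_i}(\phi_i)=\int_0^t\big(P^\eps_{t-s}(x_\eps,\cdot)-f_s,\,d\rM_s\big)_\eps .
\end{equation}
The left-hand side converges in $L^2$ to $\cZ_t(x)-u_t(x)-\int f\cZ\,d\xi$.

We bound the second moment of the right-hand side by It\^o's isometry. For $s\leq\delta$, we use $f_s=0$, $P^\eps_{t-s}(x_\eps,y)\leq CH(y)$ and the second bound in \eqref{eq:moments}. For $s>\delta$, we use the first bound in \eqref{eq:moments}. The second moment is thus at most
\[
C\sqrt\delta+C\delta^{-2}\int_\delta^t\big|P^\eps_{t-s}(x_\eps,\cdot)-f_s\big|_\eps^2\,ds .
\]
Expand the square and recall that $|P^\eps_r(x_\eps,\cdot)|_\eps^2=P^\eps_{2r}(x_\eps,x_\eps)$. By Lemma~\ref{lem:kernel} and dominated convergence, this bound tends to
\[
\mathcal E(\delta,f):=C\sqrt\delta+C\delta^{-2}\int_\delta^t\!\!\int_{\R_+}\big(P_{t-s}(x,y)-f_s(y)\big)^2\,dy\,ds .
\]

Lemma~\ref{lem:kernel} also gives $P_r(x,y)\leq Cy/r$. The same splitting, with \eqref{eq:limitmoments} in place of \eqref{eq:moments}, shows that $\cI\cZ(t,x)$ is well defined and that $\|\cI\cZ(t,x)-\int f\cZ\,d\xi\|_2^2\leq C\mathcal E(\delta,f)$. Altogether,
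\[
\big\|\cZ_t(x)-u_t(x)-\cI\cZ(t,x)\big\|_2^2\leq C\mathcal E(\delta,f).
\]
The functions $f$ are dense in $L^2([\delta,t]\times\R_+)$, so the left-hand side is at most $C\sqrt\delta$. Letting $\delta\to0$ proves \eqref{eq:mild}.
\end{proof}

\subsection{Conclusion}
By Propositions~\ref{p:tight} and~\ref{p:limit}, limit points of $\bZ$ exist, and each of them is a continuous solution of \eqref{eq:mild} satisfying \eqref{eq:limitmoments}. By Proposition~\ref{p:unique}, such a solution is the function $\sum_j\cI^ju$ of its driving noise. This gives existence and uniqueness for any given white noise, and shows that all limit points have the same law. Hence $\bZ$ converges in law to $\cZ$, for the topology of uniform convergence on compact subsets of $(0,T]\times\R_+$. That topology is stronger than the Skorokhod topology, and $\rZ-\bZ\to0$ in probability for it. Therefore $\rZ$ converges in law to $\cZ$ in $D((0,T],C(\R_+))$, which proves Theorem~\ref{thm:main}.\qed

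\end{document}
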